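\documentclass{amsart}
\usepackage{amssymb}

\title[Automorphism groups of Steiner systems]{Automorphism groups of Steiner systems: \\ arbitrary block size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Steiner systems, automorphism groups of designs, regular set, parallel multiple, difference families.}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{abstract}
Babai conjectured in 1981 that, for each $k\geq 3$, every finite group is the full automorphism group of a Steiner system $S(2,k,v)$. We prove this conjecture in a stronger form. There is a constant $C=C(k)$ such that every finite group $G$ is the full automorphism group of an $S(2,k,v)$ for every admissible $v\geq C|G|$. The bound is best possible up to the value of $C$. The proof combines a construction of invariant systems with the use of regular sets to remove unwanted automorphisms. We also show that the analogous conjecture for $S(t,k,v)$ with arbitrary $t$ is false.
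\end{abstract}

\maketitle

\section{Introduction}

Since Frucht \cite{Fr} represented all finite groups by graphs, one asks of any class of finite structures whether every finite group is the full automorphism group of one of its members. For graphs and hypergraphs, unwanted automorphisms can be destroyed by adding edges. For designs there is no room to add anything, and it is a problem even to make a given group act.

A \emph{Steiner system} $S(t,k,v)$ is a family of $k$-element subsets of a $v$-element set, called \emph{blocks}, such that any $t$ points lie in exactly one block. We are concerned mainly with $t=2$. An integer $v$ is \emph{admissible} if $k-1$ divides $v-1$ and $k(k-1)$ divides $v(v-1)$. This is necessary for an $S(2,k,v)$ to exist, and by Wilson's theorem \cite{W3} it is sufficient for large $v$.

Mendelsohn \cite{Me} proved that every finite group is the automorphism group of an $S(2,3,v)$. In \cite{Ba}, Babai announced the same for all $k\geq 3$ such that $k$ or $k-1$ is a prime power, and conjectured that it holds for every $k\geq 3$. A proof for those special values of $k$, based on affine and projective spaces, was published by Kantor \cite{K1}. For arbitrary $k$, Kantor \cite{K2} showed that a group of odd order is a \emph{subgroup} of the automorphism group of an $S(2,k,v)$ for all large admissible $v$, and he obtained a weaker result for groups of even order coprime to $k$. For $k=3$, Doyen and Kantor \cite{DK} realized each group $G$ as the full automorphism group for all admissible $v$ above a threshold exponential in $|G|$. To our knowledge, the conjecture has remained open for general $k$.

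In this paper we prove it. Theorem~\ref{th:main} gives, for all $k\geq 3$, all finite groups $G$ and all admissible $v\geq C(k)|G|$, an $S(2,k,v)$ whose full automorphism group is isomorphic to $G$. A group of prime order $p$ needs at least $p$ points, so no bound of smaller order in $|G|$ is possible.

Our starting point is an idea used by Grech and Kisielewicz \cite{GK} for the symmetry groups of Boolean functions. If a set has trivial stabilizer in $G$, then its orbit under a subgroup $H$ can be used to cut the symmetry down to $H$ (\cite[Lemma~3.2]{GK}, strengthening \cite[Lemma~3.1]{SV}). Such \emph{regular sets} become available when $G$ acts in parallel on several copies of its domain. We cannot add an orbit of sets to a Steiner system. We can, however, rearrange the blocks on a regular set and repeat the change along its orbit. We show that this suffices when the system is built mostly from regular sets of bounded size, and then we construct such systems.

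Section~\ref{s:pre} collects the notation and the known results we need. Section~\ref{s:reg} contains the lemma on regular sets. The construction takes the next three sections. In Section~\ref{s:loc} we decompose a few graphs that depend only on $k$. In Section~\ref{s:dif} we find a difference family in $G\times \F_q$ for a prime $q$ that does not depend on $G$, which is the reason for the linear bound. These ingredients are put together in Section~\ref{s:par}. The last section contains the main theorem, a corollary on strongly regular graphs, and a group that acts faithfully on no $S(12,13,v)$ (Theorem~\ref{th:neg}).

\section{Prerequisites}\label{s:pre}

All groups and graphs are finite, permutations act on the right, and $[m]=\{1,\dots,m\}$. The integer $k\geq 3$ is fixed. A set is \emph{regular} for a permutation group if its setwise stabilizer is trivial. As in \cite{GK}, $G^{(r)}$ denotes the \emph{parallel multiple} of $G$, acting in the same way on $r$ copies of its domain, and $G^{(r)}\oplus I_f$ is this group with $f$ fixed points added. Here the action that is multiplied is always the right regular action of $G$.

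A \emph{decomposition} of a graph is a partition of its edges into complete graphs on $k$ vertices, which we call blocks. Thus an $S(2,k,v)$ is a decomposition of $K_v$. A graph is \emph{divisible} if $k-1$ divides all its degrees and $\binom k2$ divides the number of its edges. The following is a special case of \cite[Theorem~1.1]{GKLO}, and goes back to Keevash \cite{Ke}.

\begin{Theorem}\label{t:dec}
For each $p\in(0,1]$ there are $\varepsilon>0$ and integers $s,N_0$ with the following property. If a divisible graph has $N\geq N_0$ vertices, and any $j\leq s$ of them have $(1\pm\varepsilon)p^jN$ common neighbours, then it has a decomposition.
\end{Theorem}

In particular, taking $p=1$, there is $\delta>0$ such that every large divisible graph of minimum degree at least $(1-\delta)N$ has a decomposition.

Let $q\equiv 1\pmod\lambda$ be a prime, and fix a generator $\omega$ of $\F_q^*$. The \emph{class} of $\omega^c$ is the residue of $c$ in $\Z_\lambda$.

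\begin{Theorem}[Wilson \cite{W1}]\label{t:cyc}
Given $m$ and $\lambda$, the following holds for all sufficiently large primes $q\equiv1\pmod\lambda$. For any $c_{ij}\in\Z_\lambda$, $1\leq i<j\leq m$, there are distinct $a_1,\dots,a_m\in\F_q$ such that $a_i-a_j$ has class $c_{ij}$ for all $i<j$.
\end{Theorem}

A Steiner system is \emph{resolvable} if its blocks can be divided into \emph{parallel classes}, each of which is a partition of the point set.

\begin{Theorem}[Ray-Chaudhuri and Wilson \cite{RW}]\label{t:res}
Given $q$, a resolvable $S(2,q,n)$ exists for all sufficiently large $n\equiv q\pmod{q(q-1)}$.
\end{Theorem}

\begin{Theorem}[Beck and Fiala \cite{BF}]\label{t:bf}
Let $A$ be a nonnegative matrix with all column sums at most $K$. The coordinates of any real vector $x$ can be rounded up or down to integers so that each coordinate of $Ax$ changes by at most $2K$.
\end{Theorem}

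We also use the Hajnal--Szemer\'edi theorem \cite{HS}: if $j$ divides $N$, then a graph on $N$ vertices of minimum degree at least $(1-1/j)N$ has a $K_j$-\emph{factor}, that is, a partition of its vertices into cliques of size $j$. Finally, we recall a standard bound.

\begin{Fact}\label{f:fix}
A nontrivial automorphism of an $S(2,k,v)$ has at most $\frac{v-1}{k-1}+k-3$ fixed points.
\end{Fact}

\begin{proof}
Let $g$ move $\alpha$. There are $(v-1)/(k-1)$ blocks through $\alpha$. The one containing $\alpha g$ has at most $k-2$ fixed points. The others are not invariant under $g$, so each has at most one.
\end{proof}

\section{Regular sets and subgroups}\label{s:reg}

Let $K_{m\times y}$ be the complete $m$-partite graph with parts of size $y$, where $m,y\geq 3$. Let $\D$ be an $S(2,k,v)$ on a set $\Omega$, and let $G\leq\Aut(\D)$. A \emph{system of cells} for $(\D,G)$ is a $G$-invariant family of edge-disjoint copies of $K_{m\times y}$ with vertices in $\Omega$, called \emph{cells}, such that:
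\begin{enumerate}
\item each cell has a decomposition consisting of blocks of $\D$;
\item the vertices of a cell have trivial stabilizers and lie in distinct orbits of $G$;
\item at least $95\%$ of all pairs of points are edges of cells.
\end{enumerate}
By (ii), the vertex set of a cell is a regular set, and the cells in one orbit are vertex-disjoint.

The next lemma is our counterpart of \cite[Lemma~3.2]{GK}. Counting was used to exclude automorphisms of Steiner systems in \cite{Ba2}. In our situation there may be only $2^{O(v)}$ systems to choose from, against $v!$ permutations, so we count small restrictions of permutations instead.

\begin{Lemma}\label{l:reg}
There is $v_1=v_1(k,m,y)$ with the following property. If $v\geq v_1$ and $(\D,G)$ has a system of cells, then every subgroup of $G$ is the full automorphism group of an $S(2,k,v)$ on $\Omega$.
\end{Lemma}

\begin{proof}
A system of cells for $G$ is also one for each subgroup, so it is enough to realize $G$ itself. In each orbit of cells take one cell, choose a decomposition of it uniformly at random, and transfer this decomposition to the rest of the orbit by $G$. The choices for different orbits are independent. Keep all blocks of $\D$ whose edges are not in cells. This gives a Steiner system $\D'$ with $G\leq\Aut(\D')$.

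Call a triple of points \emph{active} if it is a triangle of a cell. For any triple $T$, put $X_T=1$ if $T$ lies in a block of $\D'$, and $X_T=0$ otherwise. If $T$ is not active, then $X_T$ is constant. If $T$ is active, then $X_T$ depends only on the choice made for the orbit of its cell. Let $1/\gamma$ be the number of decompositions of $K_{m\times y}$. We claim that
\begin{equation}\label{e:gamma}
\Pr(X_T\neq X_{T'})\geq\gamma\quad\text{whenever $T$ is active and }T'\notin T^G.
\end{equation}
Indeed, let $T_1\neq T_2$ be triangles of $K_{m\times y}$. By symmetry, some decomposition has $T_1$ in a block. If $T_2$ is in a block too, interchange a vertex of $T_2\setminus T_1$ with another vertex of its part lying outside $T_1$. We obtain a decomposition in which $T_1$ lies in a block and $T_2$ does not. This proves (\ref{e:gamma}) when $T$ and $T'$ belong to the same orbit of cells. It also shows that $X_T$ takes each value with probability at least $\gamma$, which settles the remaining case, since there $X_T$ and $X_{T'}$ are independent.

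A \emph{witness} for a permutation $\sigma$ of $\Omega$ is an active triple $T$ with $T\sigma\notin T^G$. We show that every $\sigma\in\Aut(\D')\setminus G$ has many witnesses.

Suppose a cell $Q$ has no witness among its triangles. Each vertex $\alpha$ of $Q$ is the only common vertex of some two triangles, so (ii) implies $\alpha\sigma=\alpha g_\alpha$ for a unique $g_\alpha\in G$. By (ii) again, $g_\alpha$ is constant on each triangle, and hence on $Q$. If such cells cover $90\%$ of all pairs, then some point $\alpha$ has at least $0.9(v-1)$ neighbours in them. All these neighbours are fixed by the automorphism $\sigma g_\alpha^{-1}$, and Fact~\ref{f:fix} gives $\sigma=g_\alpha$ for large $v$. Hence, for $\sigma\notin G$, the cells with witnesses cover at least $5\%$ of all pairs. Choosing one witness in each, we get a family $\mathcal T$ with $cv^2\leq|\mathcal T|\leq v^2$, where $c=c(m,y)>0$. Any two members of $\mathcal T$ share at most one point.

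Say that a witness $T$ \emph{uses} an orbit of cells if $T$ or $T\sigma$ is a triangle of a cell in that orbit. Two witnesses \emph{conflict} if they use a common orbit. Let $\kappa$ be the number of triangles of a cell. An orbit is used by at most $2\kappa v$ witnesses, and at most $2\kappa$ of them contain a given point. So a witness conflicts with at most $4\kappa v$ others, and at most $12\kappa$ of those meet it.

Put each point into a set $A$ independently with probability $p=v^{-2/5}$. The expected size of $A$ is $v^{3/5}$, and the expected number of members of $\mathcal T$ inside $A$ is at least $cv^{4/5}$. The expected number of conflicting pairs among them is at most
$$4\kappa v^3p^6+12\kappa v^2p^5=O(v^{3/5}).$$
Delete one member of each such pair. By linearity of expectation, for large $v$ some set $A$ contains more than $\frac c2v^{1/5}|A|$ witnesses, no two in conflict. In particular, $A\neq\varnothing$.

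The existence of such a family of witnesses is a property of the injection $\sigma|_A$ that does not depend on the random decompositions. Fix an injection with this property, and one such family. The events $X_T=X_{T\sigma}$, for $T$ in the family, are independent. All of them occur if the injection extends to an automorphism of $\D'$. There are at most $v^{2a}$ injections with $|A|=a$, so (\ref{e:gamma}) gives
$$\Pr\big(\Aut(\D')\neq G\big)\leq\sum_{a\geq1}\Big(v^2(1-\gamma)^{cv^{1/5}/2}\Big)^a .$$
This is less than $1$ for large $v$.
\end{proof}

\section{Graphs of bounded order}\label{s:loc}

If an involution interchanges two points, then it preserves the block through them. Hence some of our decompositions have to be invariant under an involution. We obtain them by decomposing one half of the edges.

\begin{Lemma}\label{l:inv}
There are $\delta>0$ and $N_1$ with the following property. Let $\Gamma$ be a graph on $N\geq N_1$ vertices, with all degrees divisible by $k-1$ and at least $(1-\delta)N$. Let $\tau$ be an automorphism of order two that interchanges the parts $U,U'$ of a partition of the vertices, and suppose that no pair $\{\alpha,\alpha\tau\}$ is an edge. If $k(k-1)$ divides the number of edges, and $4$ divides the number of edges between $U$ and $U'$, then $\Gamma$ has a $\tau$-invariant decomposition.
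\end{Lemma}

\begin{proof}
All orbits of $\tau$ on edges have size two. It suffices to find a decomposable subgraph $\Gamma_1$ containing exactly one edge of each orbit, since we can then add the images of its blocks under $\tau$. Take $\varepsilon$ and $s$ from Theorem~\ref{t:dec} for $p=1/2$, and first choose the edges of $\Gamma_1$ uniformly and independently.

For a set $J$ of vertices, the edges joining $J$ to $U\setminus(J\cup J\tau)$ lie in distinct orbits, and the same holds for $U'$. Apply Chernoff's bound to $U$ and $U'$ separately. For small $\delta$ and large $N$, we may choose $\Gamma_1$ so that:
\begin{enumerate}
\item any $j\leq s$ vertices have $(1\pm\varepsilon/2)2^{-j}N$ common neighbours in $\Gamma_1$;
\item for any $\alpha\neq\beta$ there are at least $N/5$ vertices $\zeta\notin\{\alpha,\beta,\alpha\tau,\beta\tau\}$ with $\alpha\zeta\in\Gamma_1$ and $\beta\zeta\in\Gamma\setminus\Gamma_1$.
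\end{enumerate}

We now correct the degrees. A \emph{move from $\alpha$ to $\beta$} takes a vertex $\zeta$ as in (ii) and changes the chosen edge in the orbits of $\alpha\zeta$ and $\beta\zeta$. It subtracts one from the degrees of $\alpha$ and $\beta\tau$, adds one to those of $\beta$ and $\alpha\tau$, and changes no other degree.

Write $U=\{\alpha_1,\dots,\alpha_u\}$. For $i=1,\dots,u-1$ in turn, make at most $k-2$ moves from $\alpha_i$ to $\alpha_{i+1}$, so that $k-1$ divides the degree of $\alpha_i$ in $\Gamma_1$. The graph $\Gamma_1$ has an even number of edges between $U$ and $U'$, so its degrees on $U$ have an even sum. Thus the degree of $\alpha_u$ is now even if $k-1$ is even. A move from $\alpha_u$ to $\alpha_u\tau$ lowers this degree by two, so for either parity of $k$ at most $k-2$ such moves make it divisible by $k-1$. The degrees of $\alpha$ and $\alpha\tau$ in $\Gamma_1$ add up to the degree of $\alpha$ in $\Gamma$, and $\Gamma_1$ has half of the edges of $\Gamma$. Hence $\Gamma_1$ is now divisible.

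Fewer than $kN$ moves are made. In each of them, avoid the vertices $\zeta$ for which the pair $\{\zeta,\zeta\tau\}$ has already served $20k$ times in this role. There are at most $N/10$ of them. Then every vertex lies on $O(k)$ changed edges. So only $O(k)$ further candidates in (ii) are spoiled by earlier moves, and each move is possible. For the same reason the final graph satisfies the hypothesis of Theorem~\ref{t:dec}, and has a decomposition.
\end{proof}

We describe the graphs from which our systems will be built. Let $m$ be a multiple of $4k^2(k-1)^2$, and put
$$Y=[m]\times[k-1],\qquad y=|Y|=m(k-1).$$
The \emph{height} of $\eta\in Y$ is its first coordinate. Given disjoint sets $A_1,\dots,A_m$, let $\Gamma$ be the complete $m$-partite graph with parts $A_i\times Y$. A vertex $(a,\eta)$ with $a\in A_i$ is \emph{special} if $\eta$ has height $i$. To \emph{attach a bundle} means to add $k-1$ pairwise nonadjacent vertices and join them to all special vertices. We define an \emph{extended graph} $\Gamma^+$ in three cases.

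\smallskip
\emph{Type I.} All $A_i$ are singletons. We attach a bundle.

\emph{Type II.} $A_1=\{a,a'\}$ has two elements, and the other $A_i$ are singletons. We add all edges between $\{a\}\times Y$ and $\{a'\}\times Y$.

\emph{Type III.} Every $A_i=\{a_i,a_i'\}$ has two elements. We attach a bundle, and we join $(a_i,\eta)$ to $(a'_i,\eta')$ whenever the minimum of the heights of $\eta$ and $\eta'$ is $i$. Here $\tau$ denotes the automorphism that interchanges $(a_i,\eta)$ with $(a_i',\eta)$ for all $i,\eta$ and fixes the bundle pointwise.

\begin{Lemma}\label{l:loc}
If $m$ is large enough, then $\Gamma$ and $\Gamma^+$ have decompositions for each of the three types. For type III these can be chosen $\tau$-invariant.
\end{Lemma}

\begin{proof}
For type III let $U$ consist of the vertices $(a_i,\eta)$, and let $U'=U\tau$. In all six graphs the degrees are divisible by $k-1$, and the number of edges is divisible by $m$. For type III, so is the number of edges between $U$ and $U'$. The graph $\Gamma$ has at least $my$ vertices, and each is nonadjacent to at most $2y$ of them. So Theorem~\ref{t:dec} and Lemma~\ref{l:inv} settle the four graphs without a bundle.

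Put $j=\lfloor k/2\rfloor$. By repeated use of the Hajnal--Szemer\'edi theorem, $K_m$ contains a $K_j$-factor $\Phi_0$ and $K_{k-1}$-factors $\Phi_1,\dots,\Phi_{k-1}$, all edge-disjoint. Group the special vertices by the second coordinate of $\eta$, and for type III also by membership in $U$ or $U'$. Each group, called a \emph{row}, is a copy of $K_m$ indexed by height. Denote the bundle by $\{\infty_1,\dots,\infty_{k-1}\}$.

For type I, take the blocks $Z\cup\{\infty_i\}$, where $1\leq i\leq k-1$ and $Z$ is a clique of $\Phi_i$ in a row. For type III, and each clique $Z$ of $\Phi_0$ in a row contained in $U$, take the block $Z\cup Z\tau$ if $k$ is even, and $Z\cup Z\tau\cup\{\infty_1\}$ if $k$ is odd. Treat the unused vertices of the bundle as for type I.

These blocks are edge-disjoint and cover all edges at the bundle. For type III they form a $\tau$-invariant family and cover all edges $\{\alpha,\alpha\tau\}$. Remove their edges, and remove the bundle. Each remaining degree falls by a multiple of $k-1$ smaller than $k^2$. The blocks were taken in families of size $m/j$ or $m/(k-1)$, and the blocks of one family have equally many edges between $U$ and $U'$. Both sizes are divisible by $4k(k-1)$. Hence Theorem~\ref{t:dec}, or Lemma~\ref{l:inv} for type III, applies to the remaining graph.
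\end{proof}

From now on $m$ is fixed so that Lemma~\ref{l:loc} holds and an $S(2,k,y+1)$ exists. This is possible because $y+1$ is admissible. Both $m$ and $y$ depend only on $k$.

\section{Difference families}\label{s:dif}

A \emph{pattern} in a group $G$ is a sequence $(A_1,\dots,A_m)$ of subsets of $G$ of one of the following forms, where $h_1,\dots,h_m\in G$ need not be distinct.

\smallskip
\emph{Type I.} $A_i=\{h_i\}$ for all $i$.

\emph{Type II.} $A_1=\{h_1,gh_1\}$ with $g^2\neq1$, and $A_i=\{h_i\}$ for $i>1$.

\emph{Type III.} $A_i=\{h_i,h_ig\}$ for all $i$, where $g$ is an involution.
\smallskip

In the last two cases the pattern \emph{belongs to} $g$. An \emph{entry} of a pattern is a triple $(i,j,z)$ with $i\neq j$ and $z\in A_iA_j^{-1}$. Its \emph{value} is $z$, and its \emph{reverse} is the entry $(j,i,z^{-1})$. Note that $|A_iA_j^{-1}|\leq2$ for all three types. A \emph{frame} is a pattern together with distinct elements $b_1,\dots,b_m\in\F_q$. The aim of this section is the following.

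\begin{Proposition}\label{p:dif}
There is a prime $q$, depending only on $m$, such that every group $G$ has a list of frames with the following properties.
\begin{enumerate}
\item For each $(z,d)\in G\times\F_q^*$ there is exactly one choice of a frame and an entry $(i,j,z)$ of it with $b_i-b_j=d$.
\item This frame has type I for at least $99\%$ of the pairs $(z,d)$, and there are at least $|G|$ frames of type I.
\item The list contains frames $B_g$ belonging to $g$, one for each $g\neq1$, such that for every $i$ the map $\pi_i:g\mapsto h_igh_i^{-1}$, with $h_i$ taken from $B_g$, permutes the involutions of $G$.
\end{enumerate}
\end{Proposition}

The passage from patterns to frames is Wilson's cyclotomic method \cite{W1}, in the form used with Buratti's strong difference families \cite{Bu}. It needs a list of patterns in which all values occur the same number $\lambda$ of times. The next two lemmas provide such a list with $\lambda$ independent of $G$. Put $L=8m^4$.

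\begin{Lemma}\label{l:load}
There are patterns $P_g$ belonging to $g$, one for each $g\neq 1$, such that all the corresponding maps $\pi_i$ permute the involutions, and each $z\in G$ is the value of at most $L$ entries in total.
\end{Lemma}

\begin{proof}
The first condition can be met by taking all $h_i=1$. Let $\ell(z)$ be the number of entries with value $z$. Among the choices meeting the first condition, take one that minimizes $\sum_z\ell(z)^2$. A pattern has at most $M=2m^2$ entries, so the mean of $\ell$ is at most $M$. Let $(i,j,z)$ be an entry of $P_g$. We make a random change in position $i$.

If $P_g$ has type II, replace $h_i$ by a uniformly random element of $G$. Then every new entry has a uniformly distributed value.

If $P_g$ has type III, choose $g'$ uniformly in the conjugacy class of $g$. Replace $h_i$ in $P_g$ by a uniformly random solution of $hgh^{-1}=\pi_i(g')$, and $h_i$ in $P_{g'}$ by a uniformly random solution of $hg'h^{-1}=\pi_i(g)$. For $g'=g$ these are one and the same replacement. The new $\pi_i$ is again a permutation. Since $\pi_i$ permutes the class of $g$, the new $h_i$ in $P_g$ is uniform in $G$, and so are the new values in $P_g$. Given $g'$, each of the two new values of $P_{g'}$ in positions $(i,j')$ is uniform among the solutions of $u\,\pi_{j'}(g')\,u^{-1}=\pi_i(g)$. As $\pi_{j'}(g')$ is uniform in the class of $g$, these values and their inverses are uniform in $G$ as well.

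In either case there are at most $8(m-1)\leq M$ new entries. Deleting the old entries lowers the sum of squares by at least $2\ell(z)-1$. Inserting the new ones raises it by at most $M^2$ plus twice the sum of $\ell$ over their values, which is at most $3M^2$ in expectation. By minimality, $2\ell(z)-1\leq3M^2$. Hence $\ell(z)\leq 2M^2=L$.
\end{proof}

We keep the notation $\ell(z)$ for these patterns. Reversing entries shows that $\ell(z)=\ell(z^{-1})$. In the next proof we correct weights on sets of $m+2$ points, a device familiar from \cite{GJ,Ke}.

\begin{Lemma}\label{l:fill}
There are an integer $\lambda_0\geq100L$ and an even integer $R>0$, depending only on $m$, such that every group $G$ has a list of patterns of type I in which each $z$ is the value of exactly $R(\lambda_0-\ell(z))$ entries.
\end{Lemma}

\begin{proof}
A tuple $X=(x_1,\dots,x_{m+2})\in G^{m+2}$ has $K=(m+2)(m+1)$ differences $x_ax_b^{-1}$, $a\neq b$. Give all tuples the same positive weight, chosen so that each element of $G$ occurs as a difference with total weight $\lambda_0$. Rounding by Theorem~\ref{t:bf}, we get a list $\mathcal X$ of tuples in which $z$ occurs $e(z)$ times as a difference, where $|e(z)-\lambda_0|\leq2K$. Put
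$$\theta(z)=\frac{\lambda_0-\ell(z)}{e(z)}.$$
Then $\theta(z)=\theta(z^{-1})$, and $\theta(z)\to1$ as $\lambda_0\to\infty$, uniformly in $G$ and $z$.

For $X\in\mathcal X$ consider the equations
$$\sum_{I\supseteq\{a,b\}}w(X,I)=\theta(x_ax_b^{-1})\qquad(1\leq a<b\leq m+2),$$
where $I$ ranges over the $m$-element subsets of $[m+2]$. Replacing each $I$ by its complement identifies the matrix of this system with the adjacency matrix of the Kneser graph on the pairs of $[m+2]$. Its eigenvalues are $\binom m2$, $1-m$ and $1$, so its determinant $\Delta$ is not zero. If all right-hand sides equal $1$, the solution is the constant $1/\binom m2$. We may therefore fix $\lambda_0\geq100L$, depending only on $m$, so that all $w(X,I)$ are positive.

The denominators of these rational numbers divide $R=|\Delta|\,(\lambda_0+2K)!$. For all $X$ and $I$, take $Rw(X,I)$ copies of the subtuple of $X$ indexed by $I$. In the resulting list, $z$ is the value of $R\theta(z)e(z)$ entries, as required.
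\end{proof}

\noindent\emph{Proof of Proposition}~\ref{p:dif}.
Take the list of Lemma~\ref{l:fill} together with $R$ copies of each $P_g$. Every $z\in G$ is now the value of exactly $\lambda=R\lambda_0$ entries. Since $\lambda$ is even, Dirichlet's theorem gives a prime $q\equiv\lambda+1\pmod{2\lambda}$ large enough for Theorem~\ref{t:cyc}. It depends only on $m$, and the class of $-1$ is $\lambda/2$.

For each pattern we choose elements $c_{ij}\in\Z_\lambda$ with $c_{ji}=c_{ij}+\lambda/2$, in such a way that $(i,j,z)\mapsto(z,c_{ij})$ is a bijection from all the entries onto $G\times\Z_\lambda$. Reversal of entries then corresponds to the involution $(z,c)\mapsto(z^{-1},c+\lambda/2)$, which has no fixed points.

Begin with the patterns of types II and III, treating one pair $i<j$ at a time. At most two values $z$ are involved, and for each of them at most $RL$ pairs $(z,c)$ are occupied. Since $2RL<\lambda$, some $c_{ij}$ is free for both. The pairs needed for the reverse entries are then free too, because the occupied set is invariant under the involution.

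After this, for every $z$, there are as many free pairs $(z,c)$ as entries of type I with value $z$. In a pattern of type I, each $(i,j)$ carries just one entry. So we finish by assigning to an entry any free pair with its value, and to its reverse the image of that pair.

For each pattern choose $a_1,\dots,a_m$ by Theorem~\ref{t:cyc}, and form the frames with $b_i=\mu a_i$, where $\mu$ runs over the elements of class $0$. The differences $b_i-b_j$ run once through the class $c_{ij}$, which gives (i). Since $\lambda_0\geq100L$, at least $99\%$ of the entries have type I. There are at least $R(\lambda_0-L)|G|/m^2\geq|G|$ patterns of this type, so (ii) holds. For (iii), let $B_g$ be any frame with pattern $P_g$.
\qed

\section{Parallel multiples with fixed points}\label{s:par}

We now assemble the systems to which Lemma~\ref{l:reg} will be applied. Replacing points by sets and filling the resulting graphs is the usual procedure of Wilson's theory \cite{W3}.

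\begin{Proposition}\label{p:par}
There is $C_0=C_0(k)$ with the following property. For every group $G$ and every admissible $v\geq C_0|G|$, there is an $S(2,k,v)$ on which $G$ acts as $G^{(r)}\oplus I_f$, for some $r\geq 1$ and $f$, and which has a system of cells isomorphic to $K_{m\times y}$.
\end{Proposition}

\begin{proof}
Take $f_0\geq k$ such that an $S(2,k,f)$ exists for all admissible $f\geq f_0$. Let $n$ be the largest integer with $n\equiv q\pmod{q(q-1)}$ and
$$f:=v-ny|G|\geq f_0|G|.$$
Then $f\leq C_1|G|$, where $C_1=f_0+q(q-1)y$, and $n\geq(C_0-C_1)/y$. The number $f$ is admissible, because $k(k-1)$ divides $y$. For large $C_0$, Theorem~\ref{t:res} gives a resolvable $S(2,q,n)$ on $[n]$ with more than $C_1+1$ parallel classes. We call its blocks \emph{lines}, and identify each line with $\F_q$.

The point set is
$$\Omega=(G\times[n]\times Y)\cup F,\qquad |F|=f.$$
The group acts by right multiplication on the first coordinate and fixes $F$ pointwise. So it acts as $G^{(ny)}\oplus I_f$. The sets $G\times\{a\}\times Y$ are called \emph{fibres}. Choose $\infty\in F$, and divide the rest of $F$ into bundles of size $k-1$. There are at least $|G|$ and at most $C_1|G|$ bundles. We partition the pairs of points into graphs in four steps.

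\smallskip
\emph{Step 1: pairs in different fibres.} For each line, each frame, and each $(x,b)\in G\times\F_q$, take the graph $\Gamma$ of Section~\ref{s:loc} with parts
$$A_ix\times\{b_i+b\}\times Y\qquad(i\in[m]).$$
We call it a \emph{translate} of the frame. For a frame of type III belonging to $g$, the pairs $(x,b)$ and $(gx,b)$ give the same translate, which is taken only once.

Two points $(x_1,a_1,\eta_1)$ and $(x_2,a_2,\eta_2)$ with $a_1\neq a_2$ determine a line. By Proposition~\ref{p:dif}(i), the pair $(x_1x_2^{-1},a_1-a_2)$ determines a frame and positions $i,j$. Then $b$ is unique. The conditions $x_1\in A_ix$ and $x_2\in A_jx$ have one solution $x$ for types I and II, and two solutions $x,gx$ for type III. Hence the two points are adjacent in exactly one translate.

\smallskip
\emph{Step 2: pairs in one fibre with different first coordinates.} Here we use only the lines of the first parallel class. From each pair $\{g,g^{-1}\}$ with $g^2\neq1$ select one element $g$, and extend all translates of $B_g$ on these lines from $\Gamma$ to $\Gamma^+$. This covers exactly once each pair in a fibre whose first coordinates are of the form $x,gx$.

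For each involution $g$ reserve one bundle, and extend all translates of $B_g$ on these lines, attaching this bundle to each of them. The $i$-th parts of these translates are the sets
$$\{x,\pi_i(g)x\}\times\{a\}\times Y\qquad(x\in G,\ a\in[n]),$$
each occurring once. Consider the points $(x,a,\eta)$ and $(g'x,a,\eta')$, where $g'$ is an involution, and let $i$ be the minimum of the heights of $\eta$ and $\eta'$. By Proposition~\ref{p:dif}(iii), there is exactly one $g$ with $\pi_i(g)=g'$. So this pair is covered exactly once.

For fixed $g$ and $i$, the $i$-th parts partition $\Omega\setminus F$. Hence each point outside $F$ is special in exactly one extended translate of $B_g$, and is joined exactly once to each point of the bundle of $g$.

\smallskip
\emph{Step 3: the remaining bundles.} There are at least $|G|$ frames of type I. We can therefore assign to the remaining bundles distinct pairs, each consisting of such a frame and one of the next $C_1$ parallel classes. Attach each bundle to all translates of its frame on the lines of its class. As in Step 2, each point outside $F$ is joined exactly once to each point of the bundle.

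\smallskip
\emph{Step 4: the remaining pairs.} These form the complete graph on $F$ and the complete graphs on the sets $(\{x\}\times\{a\}\times Y)\cup\{\infty\}$, which have size $y+1$.

\smallskip
The group $G$ permutes the graphs of this partition. It fixes the graph on $F$ pointwise. The stabilizer of a translate of type III, extended or not, is generated by $x^{-1}gx$, which acts on it as $\tau$. All the other graphs have trivial stabilizers. By Lemma~\ref{l:loc} and the choice of $m$ and $f$, each graph has a decomposition invariant under its stabilizer. Choose such a decomposition for one graph in each orbit, and transfer it by $G$. The result is a $G$-invariant $S(2,k,v)$.

As cells, take the translates of type I that were not extended. They are copies of $K_{m\times y}$ and satisfy conditions (i) and (ii) of Section~\ref{s:reg}. Extensions were made in at most $C_1+1$ of the $(n-1)/(q-1)$ parallel classes. On every other line, the cells cover at least $99\%$ of the pairs in different fibres, by Proposition~\ref{p:dif}(ii). The pairs that lie in a fibre or meet $F$ form a fraction $O(1/n)$ of all pairs, with a constant depending only on $k$. So condition (iii) holds once $C_0$ is large enough.
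\end{proof}

\section{Results}

We can now prove Babai's conjecture, together with a description of the action.

\begin{Theorem}\label{th:main}
For every $k\geq3$ there is a constant $C$ such that, for every finite group $G$ and every admissible $v\geq C|G|$, there is a Steiner system $S(2,k,v)$ whose full automorphism group is isomorphic to $G$.

More precisely, there are $r\geq1$ and $f$ with $v=r|G|+f$ such that every subgroup of the permutation group $G^{(r)}\oplus I_f$ is the full automorphism group of an $S(2,k,v)$.
\end{Theorem}

\begin{proof}
The numbers $C_0$ of Proposition~\ref{p:par} and $v_1$ of Lemma~\ref{l:reg} depend only on $k$. Take $C=\max(C_0,v_1)$, and apply the lemma to the system given by the proposition.
\end{proof}

As noted in the introduction, groups of prime order show that $C|G|$ cannot be replaced by $o(|G|)$. We have made no attempt to keep $C$ small.

\begin{Corollary}
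For every $k\geq3$, each finite group $G$ is the automorphism group of a strongly regular graph with least eigenvalue $-k$ and $O(|G|^2)$ vertices, where the implied constant depends only on $k$.
\end{Corollary}

\begin{proof}
Take the system of Theorem~\ref{th:main} for the least admissible $v\geq\max(C|G|,k^3)$, and join two blocks if they meet. It is well known that this graph is strongly regular with least eigenvalue $-k$. A clique of blocks with no common point has at most $k^2-k+1$ members, while each point lies on $(v-1)/(k-1)>k^2-k+1$ blocks. So the largest cliques correspond to the points, and the graph has the same automorphisms as the system.
\end{proof}

By Keevash's theorem \cite{Ke}, systems $S(t,k,v)$ exist for all $t<k$ and infinitely many $v$. One might therefore expect Babai's conjecture to extend to all $t$. Our last result shows that it does not, even if we ask only for a subgroup of the automorphism group.

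\begin{Theorem}\label{th:neg}
No $S(12,13,v)$ with $v\geq32$ has an automorphism of order $165$. In particular, the cyclic group of order $165\cdot37$ acts faithfully on no $S(12,13,v)$.
\end{Theorem}

\begin{proof}
Let $g$ be an automorphism of prime order $p\in\{3,5,11\}$, with $f$ fixed points. First note that $g$ moves at least $12$ points. Otherwise the blocks through ten fixed points would give an $S(2,3,v-10)$ on which $g$ is nontrivial and fixes at least half of the points, contrary to Fact~\ref{f:fix}.

Let $a\equiv12\pmod p$ with $0\leq a\leq\min(f,12)$, and let $Z$ be a union of $(12-a)/p$ nontrivial cycles of $g$. For any set $J$ of $a$ fixed points, the block containing $Z\cup J$ is invariant, so its thirteenth point is fixed. For $a=0$ this gives $f\geq1$. For $a\geq1$, the blocks through $Z$ and $a-1$ given fixed points divide the other fixed points into pairs, so $f-a$ is odd. Apply this with $a=0,3,6$ for $p=3$, with $a=2,7$ for $p=5$, and with $a=1,12$ for $p=11$. We obtain, respectively,
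$$f\in\{1,2,4\},\qquad f\in\{0,1,3,5\},\qquad f\in\{0,2,4,6,8,10\}.$$

Now suppose that an automorphism has order $165$. Let $F_3,F_5,F_{11}$ be the sets of fixed points of its powers of orders $3,5,11$. Each of these sets is invariant under all three powers. Their sizes force $\varnothing\neq F_3\subseteq F_5\subseteq F_{11}$. Hence $|F_5|$ is odd and $|F_{11}|$ is even, so $F_{11}\setminus F_5$ is nonempty and has fewer than ten points. But the powers of orders $3$ and $5$ act on this set without fixed points, so its size is divisible by $15$. This contradiction proves the first claim. The second follows, since an automorphism of order $37$ requires $v\geq37$.
\end{proof}

\emph{Remark}. We do not know for which pairs $(t,k)$ with $t\geq3$ every finite group is the automorphism group of an $S(t,k,v)$. The pair $(3,4)$ has this property by \cite{Me}.

\end{document}
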